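\documentclass{epl}
\usepackage{amsmath}
\usepackage{bm}

\title{The remnant energy flux of viscoelastic turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Remnant flux of viscoelastic turbulence}
\institute{}
\pacs{47.27.Gs}{Isotropic turbulence; homogeneous turbulence}
\pacs{47.57.Ng}{Polymers and polymer solutions}

\begin{document}

\maketitle
\begin{abstract}
The energy cascade below the Lumley scale is studied analytically in the
uniaxial model of dilute polymer solutions. It is shown that, in any smooth
three-dimensional flow which keeps the polymers stretched, relaxation fails
to damp small scale enstrophy, so that the Lumley scale cannot act as a
dissipative cutoff. An average along polymer lines is found on which the
elastic force has no effect. For three-component flows depending on two
coordinates it gives the remnant flux in closed form. In a uniform strain
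the share of the input dissipated by viscosity tends, at infinite
Weissenberg number, to the mean of $J_0^2(\tau\,{\bm k}\cdot{\bm B})$ over
the forced modes, and the small scales are Newtonian with this reduced flux.
\end{abstract}

A minute concentration of flexible polymers is enough to alter a turbulent
flow, as drag reduction in pipes has long demonstrated \cite{BC18}. Walls
are not required: in homogeneous turbulence polymers drain the energy
cascade below the Lumley scale \cite{L73,DCBP05}. How much of the cascade
survives is disputed. Berti {\it et al.}~\cite{B06} simulated the uniaxial
model at $R_\lambda\simeq87$, up to a Weissenberg number $Wi=24$. They found
that the share of the input dissipated by viscosity levels off near $0.85$,
and that the small scales keep Newtonian features. A shell model also shows
a remnant flux \cite{BDGP03}. The theory of the uniaxial model
\cite{BFL01,FL03} predicts the opposite at large Reynolds number: a smooth
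velocity below the Lumley scale, a spectrum steeper than $k^{-3}$, and a
vanishing viscous share. Later work has measured the partition of the flux
in other polymer models \cite{VSP14,RPM23,GR26} and has found a spectrum
close to $k^{-2.3}$ \cite{ZBXX21,RPM23}, for which a scaling phenomenology
has been proposed \cite{CSR25}. To our knowledge, a remnant flux has not
been derived from the uniaxial equations for any flow.
In this paper we obtain exact results on this question. We first prove that
the smooth state assumed by the theory is not robust in any
three-dimensional flow. We then compute the remnant flux for nonlinear
solutions with three components depending on two coordinates, and show that
it stays positive as the Reynolds and Weissenberg numbers tend to infinity.

Strongly stretched linear polymers with relaxation time $\tau$ are described
by a solenoidal field ${\bm B}$, their elongation in units of velocity. It
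is coupled to the incompressible velocity ${\bm u}$ by \cite{FL03,B06}
\begin{align}
D_t{\bm u}&=D_B{\bm B}-{\bm\nabla}p+\nu\triangle{\bm u}+{\bm f},
\label{eq:u}\\
D_t{\bm B}&=D_B{\bm u}-{\bm B}/\tau ,
\label{eq:B}
\end{align}
where $D_t=\partial_t+{\bm u}\cdot{\bm\nabla}$ and
$D_B={\bm B}\cdot{\bm\nabla}$. Equation (\ref{eq:B}) is equivalent to the
commutation rule
\begin{equation}
D_tD_B-D_BD_t=-D_B/\tau ,
\label{eq:comm}
\end{equation}
which underlies everything that follows. In a stationary state the input
$\varepsilon_I$ is the sum of
$\varepsilon_\nu=\nu\langle|{\bm\nabla}{\bm u}|^2\rangle$ and
$\varepsilon_\tau=\langle B^2\rangle/\tau$. The Lumley scale is
$\ell_L=(\varepsilon_I\tau^3)^{1/2}$ and, as in \cite{B06},
$Wi=\tau(\varepsilon_\nu/\nu)^{1/2}$.

The two scenarios discussed in \cite{B06} separate in the limit $\nu\to0$ at
fixed $\tau$. In the first, $\ell_L$ is the dissipative scale, the velocity
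is smooth uniformly in $\nu$, and $\varepsilon_\nu\sim\nu/\tau^2$. The
argument in its favor is that stationarity of ${\bm B}$ pins the Lagrangian
Lyapunov exponent at $1/\tau$ \cite{BFL01,FL03}. In the second,
$\varepsilon_\nu$ remains finite, and therefore $Wi\to\infty$.

We begin with the first scenario. Let $\|\cdot\|$ be the $L^2$ norm and
$\|g\|_s=\|(-\triangle)^{s/2}g\|$, so that $s=1$ measures enstrophy.
{\em Consider any smooth solution of (\ref{eq:u}-\ref{eq:B}) with $\nu=0$
and ${\bm B}\not\equiv0$ in a three-dimensional periodic box, driven by a
prescribed smooth force. Fix $T>0$, $s\ge1$, $\epsilon>0$ and $0<q<1$. There
are smooth perturbations ${\bm u}',{\bm B}'$ of the initial data, labelled
by a wavenumber $N\to\infty$, with
$\|{\bm u}'(0)\|_s,\|{\bm B}'(0)\|_s\to\epsilon$, such that the perturbed
solutions, unless they become singular before $T$, satisfy}
\begin{equation}
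\liminf_{N\to\infty}\|{\bm u}'(T)\|_s^2\ \ge\
q\,\epsilon^2\,e^{(s-1)T/\tau}
\left(\frac{\|{\bm B}(T)\|}{\|{\bm B}(0)\|}\right)^{s}.
\label{eq:growth}
\end{equation}
The perturbed solutions obey the full nonlinear equations, with the same
force and any viscosity $0\le\nu\le N^{-s-2}$.

To prove (\ref{eq:growth}) we write the inviscid equations for
${\bm Z}^\pm={\bm u}\pm{\bm B}$,
\begin{equation}
\partial_t{\bm Z}^\pm+{\bm Z}^\mp\cdot{\bm\nabla}{\bm Z}^\pm
+\frac{{\bm Z}^\pm-{\bm Z}^\mp}{2\tau}=-{\bm\nabla}p+{\bm f}.
\label{eq:els}
\end{equation}
Short waves of ${\bm Z}^+$ travel along the trajectories
${\bm Y}({\bm x},t)$ of ${\bm Z}^-$, whose Jacobian matrix $F$ has unit
determinant. A dot will denote the derivative
$\partial_t+{\bm Z}^-\cdot{\bm\nabla}$ along these rays. From (\ref{eq:B}),
$\dot{\bm B}={\bm B}\cdot{\bm\nabla}{\bm Z}^--{\bm B}/\tau$, hence
${\bm B}({\bm Y},t)=e^{-t/\tau}F\,{\bm B}({\bm x},0)$. A phase $\psi$ with
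$\dot\psi=0$, initially equal to ${\bm k}_0\cdot{\bm x}$, has wave vector
${\bm k}={\bm\nabla}\psi=F^{-T}{\bm k}_0$ and frequency
$\kappa={\bm k}\cdot{\bm B}=\kappa_0e^{-t/\tau}$. The singular values
$\sigma_1\ge\sigma_2\ge\sigma_3$ of $F$ have product one, so that on every
ray with ${\bm B}\ne0$
\begin{equation}
\sigma_3^{-2}\ \ge\ \tfrac12\left(\sigma_2^{-2}+\sigma_3^{-2}\right)\ \ge\
\sigma_1\ \ge\ e^{t/\tau}\,
\frac{|{\bm B}({\bm Y},t)|}{|{\bm B}({\bm x},0)|}.
\label{eq:sing}
\end{equation}
Since ${\bm Y}$ preserves volume, there is a point ${\bm x}_0$ where the
last ratio, at $t=T$, is at least $\|{\bm B}(T)\|/\|{\bm B}(0)\|$. Choose a
unit vector ${\bm k}_0$ close to the direction most stretched by $F^{-T}$ at
this point, and not orthogonal to ${\bm B}({\bm x}_0,0)$. For rays starting
in a small ball around ${\bm x}_0$ we then have $\kappa\ne0$ and
\begin{equation}
|{\bm k}(T)|^{2s}\ge q\,e^{sT/\tau}
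\left(\|{\bm B}(T)\|/\|{\bm B}(0)\|\right)^s .
\label{eq:k}
\end{equation}

Take a smooth real amplitude ${\bm a}(0)\perp{\bm k}_0$ supported in this
ball, and define ${\bm a}$ and ${\bm h}$ by
\begin{equation}
\dot{\bm a}=-\frac{\bm a}{2\tau}+\mu{\bm k},\qquad
2i\kappa\,{\bm h}=\frac{\bm a}{2\tau}-{\bm a}\cdot{\bm\nabla}{\bm Z}^-
+\mu{\bm k},
\label{eq:amp}
\end{equation}
with $\mu={\bm k}\cdot({\bm a}\cdot{\bm\nabla}{\bm Z}^-)/k^2$. Because
$\dot k_i=-k_j\partial_iZ_j^-$, both amplitudes are orthogonal to ${\bm k}$
at all times, and $|{\bm a}|^2$ decays along rays as $e^{-t/\tau}$. The
field
$$
{\bm W}[{\bm a}]=\frac iN{\bm\nabla}\times
\left(\frac{{\bm k}\times{\bm a}}{k^2}\,e^{iN\psi}\right)
=\left[{\bm a}+O(N^{-1})\right]e^{iN\psi}
$$
is exactly solenoidal. We set
${\bm z}^+=\delta\,{\rm Re}\,{\bm W}[{\bm a}]$ and
${\bm z}^-=\delta N^{-1}{\rm Re}\,{\bm W}[{\bm h}]$, with
$\delta\propto N^{-s}$, and insert ${\bm Z}^\pm+{\bm z}^\pm$ in
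(\ref{eq:els}). As $(\partial_t+{\bm Z}^+\cdot{\bm\nabla})\psi=2\kappa$, the
terms of order $\delta$ in the two equations are the real parts of
$$
\delta\Big(\dot{\bm a}+\frac{\bm a}{2\tau}\Big)e^{iN\psi},\qquad
\delta\Big(2i\kappa{\bm h}+{\bm a}\cdot{\bm\nabla}{\bm Z}^-
-\frac{\bm a}{2\tau}\Big)e^{iN\psi}.
$$
By (\ref{eq:amp}) both equal $\delta\mu{\bm k}e^{iN\psi}$, which is a
pressure gradient up to $O(\delta/N)$. The quadratic terms are $O(\delta^2)$
and the viscous ones $O(\nu+\nu\delta N^2)$, so the whole residual is
$O(\delta/N)$.

Let ${\bm e}=({\bm e}^+,{\bm e}^-)$ be the difference between this
approximation and the true solution with the same initial data. The
gradients of ${\bm Z}^\pm+{\bm z}^\pm$ are bounded uniformly in $N$.
Advection by the true solution and pressure do no work on ${\bm e}$, while
relaxation and viscosity only decrease its norm. Thus
$d\|{\bm e}\|/dt\le{\rm const}\,(\|{\bm e}\|+\delta/N)$ on $[0,T]$, and
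${\bm u}'=\frac12\delta\,{\bm a}\cos N\psi+O(\delta/N)$ in $L^2$. A bounded
continuous Fourier multiplier $m(-i{\bm\nabla}/N)$ acts on
${\bm a}e^{iN\psi}$ as multiplication by $m({\bm k})$, with an error that
vanishes in $L^2$. Taking $m=|{\bm k}|^s$, truncated above its largest value
on the support of ${\bm a}$, we obtain
$$
\liminf_{N\to\infty}\frac{\|{\bm u}'(T)\|_s^2}{\delta^2N^{2s}}\ \ge\
\frac18\int|{\bm k}(T)|^{2s}|{\bm a}(T)|^2\,d^3x .
$$
At $t=0$ the corresponding limit is $\|{\bm a}(0)\|^2/8$ for both
${\bm u}'$ and ${\bm B}'$. The decay of $|{\bm a}|^2$ and (\ref{eq:k}) now
give (\ref{eq:growth}).

For $s=1$ there is no exponential decay in (\ref{eq:growth}): the
compression that accompanies polymer stretching restores at least the
enstrophy removed by relaxation. For $s>1$ the right hand side is unbounded
in $T$, unless $\|{\bm B}\|\to0$. Suppose that the solutions starting near
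the reference flow stayed smooth, with $\|{\bm u}\|_s$ bounded uniformly in
time and in small $\nu\ge0$. Then $\|{\bm u}'(T)\|_s$ would be bounded too,
a contradiction. In this precise sense $\ell_L$ is not a dissipative cutoff.

Elastic waves and their damping were described in \cite{BFL01,FL03}, and the
construction above follows the short wave method of \cite{LH91,FV95}. The
additional ingredient is (\ref{eq:sing}), which is not restricted to special
rays. Averaged over the direction of ${\bm k}_0$, it shows that the
enstrophy of a wave is at least
$\frac23|{\bm B}({\bm Y},t)|/|{\bm B}({\bm x},0)|$ times its initial value.
In a stationary state where $\ln|{\bm B}|$ has a finite mean, the mean ratio
of the two fields is at least one, by Jensen's inequality. Within ray
theory, steadily injected waves therefore accumulate infinite enstrophy, and
their spectrum cannot be steeper than $k^{-3}$. This is contrary to
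\cite{FL03} and compatible with the measured slope. It does not concern the
$k^{-4}$ spectra of elastic turbulence \cite{RM26}, where viscosity matters.

Roughness alone does not guarantee a finite flux, because the energy of a
wave still decays. However, its frequency decays as well, so that it
eventually stops oscillating and no longer feeds the polymers. A similar
freezing is known for Alfv\'en waves in the expanding solar wind
\cite{HO80,DVG14}. Here it can be expressed exactly, for any amplitude and
wavelength. Let ${\bm\Phi}_r$ be the displacement along polymer lines at
fixed time, $d{\bm\Phi}_r/dr={\bm B}({\bm\Phi}_r,t)$ with
${\bm\Phi}_0({\bm x})={\bm x}$, and let $U_rg=g\circ{\bm\Phi}_r$.
{\em For every smooth solution of (\ref{eq:u}-\ref{eq:B}), the field}
\begin{equation}
{\bm\Theta}=\frac1\pi\int_0^\pi
U_{\tau\cos\alpha}\left({\bm u}+\cos\alpha\,{\bm B}\right)d\alpha
\label{eq:theta}
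\end{equation}
{\em feels neither the elastic force nor relaxation:}
\begin{equation}
D_t{\bm\Theta}=\frac1\pi\int_0^\pi
U_{\tau\cos\alpha}\left(-{\bm\nabla}p+\nu\triangle{\bm u}+{\bm f}\right)
d\alpha .
\label{eq:law}
\end{equation}
Indeed, by (\ref{eq:B}) the flow carries a piece of polymer line of
parameter length $r$ into one of parameter length $re^{t/\tau}$.
Differentiating this statement in time gives the finite form of
(\ref{eq:comm}), $D_tU_r=U_r\,[D_t-(r/\tau)D_B]$. When it is applied to
(\ref{eq:theta}), the terms in $D_B{\bm u}$ cancel. The integrand which
remains, besides that of (\ref{eq:law}), is
$$
U_{\tau\cos\alpha}\Big(\sin^2\!\alpha\,D_B{\bm B}
-\frac{\cos\alpha}{\tau}{\bm B}\Big)
=-\frac1\tau\frac{d}{d\alpha}
\big(\sin\alpha\,U_{\tau\cos\alpha}{\bm B}\big),
$$
and it integrates to zero. The weight in (\ref{eq:theta}) comes from
Poisson's classical solution of the cylindrical wave equation, which governs
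elastic waves in Lagrangian coordinates with $\tau e^{-t/\tau}$ as the
radial variable.

The law (\ref{eq:law}) determines the flux whenever the pressure drops out.
This happens for fields independent of $z$, a standard setting for the
direct cascade \cite{BBL17}. Write ${\bm u}=({\bm v},w)$ and
${\bm B}=({\bm b},\beta)$. The in-plane fields ${\bm v},{\bm b}$ obey
(\ref{eq:u}-\ref{eq:B}) by themselves, and with no approximation
\begin{equation}
D_tw=D_B\beta+\nu\triangle w+f_z,\qquad D_t\beta=D_Bw-\beta/\tau ,
\label{eq:w}
\end{equation}
where now $D_t=\partial_t+{\bm v}\cdot{\bm\nabla}$ and
$D_B={\bm b}\cdot{\bm\nabla}$. We allow any smooth motion of the unbounded
plane which is statistically stationary and homogeneous up to a change of
frame, with ${\bm b}$ and the derivatives of ${\bm v}$ and ${\bm b}$
bounded. It is held fixed as $\nu$ varies, the in-plane force absorbing
$\nu\triangle{\bm v}$. The force $f_z$ is Gaussian, white in time and
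independent of this motion. Its spatial correlation is
$C({\bm r})=\int\phi({\bm y})\phi({\bm y}+{\bm r})\,d^2y$, with $\phi$
smooth and rapidly decaying. From here on $\varepsilon_I=C(0)/2$,
$\varepsilon_\nu$ and $\varepsilon_\tau$ refer to the $z$ components.

Let $\Sigma$ be the symmetric part of ${\bm\nabla}{\bm b}$, and let
$\Gamma$ be $\tau$ times the supremum of its operator norm. Define
\begin{equation}
{\cal R}=\frac{\big\langle C\big({\bm\Phi}_{\tau\cos\alpha}({\bm x})
-{\bm\Phi}_{\tau\cos\alpha'}({\bm x})\big)\big\rangle}{C(0)},
\label{eq:R}
\end{equation}
where ${\bm\Phi}_r$ follows the lines of ${\bm b}$, and the average is over
the flow and over independent angles $\alpha,\alpha'$ uniform in $[0,\pi]$.
Our main result is that {\em for $\nu=0$ the polymers dissipate exactly
$(1-{\cal R})\varepsilon_I$, and that the viscous stationary states satisfy}
\begin{equation}
\frac{\cal R}{1+\Gamma^2}\ \le\
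\liminf_{\nu\to0}\frac{\varepsilon_\nu}{\varepsilon_I}\ \le\
\limsup_{\nu\to0}\frac{\varepsilon_\nu}{\varepsilon_I}\ \le\ {\cal R}.
\label{eq:main}
\end{equation}
The remnant flux is thus ${\cal R}\varepsilon_I$, and the factor
$1+\Gamma^2$ limits how much of it can be handed back to the polymers once
viscosity acts. If $C\ge0$, then ${\cal R}>0$ however strong the stretching
is, since the two points in (\ref{eq:R}) are at most
$\tau\sup|{\bm b}|\,|\cos\alpha-\cos\alpha'|$ apart.

For the proof, note that (\ref{eq:w}) is linear and that $f_z$ is a
superposition of uncorrelated kicks $\phi({\bm x}-{\bm y})$. Mean quadratic
quantities are therefore sums over kicks. Consider a single one, that is
$w(0)=\phi$, $\beta(0)=0$ and $f_z=0$. The operator $D_B$ is antisymmetric,
so the energy $E=(\|w\|^2+\|\beta\|^2)/2$ obeys
$dE/dt=-\nu\|{\bm\nabla}w\|^2-\|\beta\|^2/\tau$. Call $Q_\nu$ and $Q_\tau$
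the integrals of these two losses over all times. Then
$\varepsilon_I=E(0)$, $\varepsilon_\nu=\langle Q_\nu\rangle$ and
$\varepsilon_\tau=\langle Q_\tau\rangle$, the average being over the
in-plane flow seen from the kick.

We need one estimate, for $G=(\|D_Bw\|^2+\|D_B\beta\|^2)/2$. By
(\ref{eq:comm}),
$$
D_tD_Bw=D_B^2\beta-D_Bw/\tau+\nu D_B\triangle w,\qquad
D_tD_B\beta=D_B^2w-2D_B\beta/\tau .
$$
Since ${\bm b}$ is solenoidal,
$D_B\triangle w=\triangle D_Bw-2{\bm\nabla}\cdot(\Sigma{\bm\nabla}w)$. The
viscous contribution to $dG/dt$ is then
$-\nu\|{\bm\nabla}D_Bw\|^2+2\nu\int{\bm\nabla}D_Bw\cdot\Sigma{\bm\nabla}w$,
which is at most $\nu\|\Sigma{\bm\nabla}w\|^2$. The terms in $D_B^2$ cancel,
and
\begin{equation}
\frac{dG}{dt}\le-\frac{\|D_Bw\|^2+2\|D_B\beta\|^2}{\tau}
+\frac{\Gamma^2}{\tau^2}\,\nu\|{\bm\nabla}w\|^2 .
\label{eq:G}
\end{equation}

For $\nu=0$ this gives $G(t)\le G(0)e^{-2t/\tau}$, and the equation for
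$\beta$ then gives $\|\beta\|\le te^{-t/\tau}\|D_B\phi\|$. By
(\ref{eq:law}) the $z$ component $\theta$ of ${\bm\Theta}$ is simply
advected, so $\|\theta\|$ is constant. As $U_r$ preserves the $L^2$ norm and
$\|U_rg-g\|\le|r|\,\|D_Bg\|$, we have
$\|\theta-w\|\le\tau\|D_Bw\|+\|\beta\|\to0$. The energy therefore tends to
\begin{equation}
E_\infty=\frac12\left\|\frac1\pi\int_0^\pi
U_{\tau\cos\alpha}\,\phi\,d\alpha\right\|^2 ,
\label{eq:Einf}
\end{equation}
whatever the later stirring, and $Q_\tau=E(0)-E_\infty$. Expanding the
square and integrating over the position of the kick gives
$\langle E_\infty\rangle={\cal R}\varepsilon_I$. This proves the inviscid
statement.

For $\nu>0$ all the energy is eventually dissipated. To see this, write
$w=w_1+w_2$ after a time $T$, where $w_1$ solves the advection-diffusion
equation starting from $w(T)$. Then $\|w_1\|\to0$, by Nash's inequality
\cite{N58} for integrable data and by density for all $L^2$ data. The part
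$w_2$ starts from zero with source $D_B\beta$, and its energy balance gives
$\|w_2\|^2\le(2\nu)^{-1}\sup|{\bm b}|^2\int_T^\infty\|\beta\|^2dt$. This is
arbitrarily small for large $T$, so $\|w\|\to0$. Since $E$ decreases and
$\|\beta\|^2$ is integrable in time, $E\to0$.

Next we compare the viscous solution with the inviscid one,
$(w^0,\beta^0)$. The energy balance of their difference yields
\begin{equation}
\|w-w^0\|^2+\|\beta-\beta^0\|^2+\nu\int_0^T\|{\bm\nabla}w\|^2dt\ \le\
\nu\int_0^T\|{\bm\nabla}w^0\|^2dt ,
\label{eq:conv}
\end{equation}
where the first two terms are taken at time $T$. At fixed $T$ the right hand
side vanishes with $\nu$. Hence $E(T)$ tends to its inviscid value $E^0(T)$,
and the viscous loss before $T$ tends to zero. It follows that
$\limsup Q_\nu\le E^0(T)$, and $T\to\infty$ gives
$\limsup Q_\nu\le E_\infty$.

For the lower bound let $H=\|\beta\|^2+\tau^2G$. Equation (\ref{eq:w})
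implies $d\|\beta\|^2/dt\le\tau\|D_Bw\|^2-\|\beta\|^2/\tau$. Together with
(\ref{eq:G}), this gives
$dH/dt\le-\|\beta\|^2/\tau+\Gamma^2\nu\|{\bm\nabla}w\|^2$. The elastic loss
after $T$ is thus at most $H(T)+\Gamma^2Q_\nu$. Because $E(T)$ is entirely
dissipated,
\begin{equation}
E(T)\le H(T)+(1+\Gamma^2)\,Q_\nu .
\label{eq:low}
\end{equation}
By (\ref{eq:G}) and (\ref{eq:conv}),
$\limsup_{\nu\to0}H(T)\le\|\beta^0(T)\|^2+\tau^2G(0)e^{-2T/\tau}$, which
vanishes as $T\to\infty$. Therefore
$\liminf Q_\nu\ge E_\infty/(1+\Gamma^2)$. Since $0\le Q_\nu\le E(0)$,
Fatou's lemma allows us to average both bounds, and (\ref{eq:main}) is
proved.

Taking $T=0$ in (\ref{eq:low}) gives in addition a bound valid at every
viscosity. For isotropic $\phi$, with $k_f=\|{\bm\nabla}\phi\|/\|\phi\|$, it
reads
$\varepsilon_\nu/\varepsilon_I\ge
(1-\tau^2k_f^2\langle b^2\rangle/2)/(1+\Gamma^2)$.
We also remark that (\ref{eq:Einf}) needs smoothness only on finite time
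intervals. It thus applies to periodic in-plane flows as well, where lines
which stay stretched fold without limit and $\Gamma$ is infinite. The lower
bound in (\ref{eq:main}) gives no information in that case.

The two sides of (\ref{eq:main}) coincide when the in-plane gradients are
uniform, as in Batchelor's description of the scales below a smooth flow
\cite{B59}, which is also the starting point of \cite{FL03}. Let
${\bm b}(t)$ be any smooth stationary process, bounded together with its
derivative and bounded away from zero. There is a unique symmetric traceless
matrix $A(t)$ with $A{\bm b}=d{\bm b}/dt+{\bm b}/\tau$. The potential flow
${\bm v}=A(t){\bm x}$ then solves the in-plane equations for every $\nu$,
with no force. Here $\Gamma=0$, and the average in (\ref{eq:Einf})
multiplies each Fourier mode by a Bessel function. Consequently
\begin{equation}
\lim_{\nu\to0}\frac{\varepsilon_\nu}{\varepsilon_I}={\cal R}=
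\frac{\int\hat C({\bm k})\,\langle J_0^2(\tau\,{\bm k}\cdot{\bm b})\rangle\,
d^2k}{\int\hat C({\bm k})\,d^2k}.
\label{eq:bessel}
\end{equation}
This is strictly positive for every forcing spectrum $\hat C=|\hat\phi|^2$,
because the zeros of $J_0$ are isolated. In particular $Wi\to\infty$ in this
limit.

The simplest case is the steady strain ${\bm v}=(x,-y)/\tau$ with
${\bm b}=(b_0,0)$. If $\hat C$ is isotropic and concentrated near
$|{\bm k}|=k_f$, the remnant flux depends only on $M=\tau k_fb_0$:
\begin{equation}
{\cal R}=\frac2\pi\int_0^{\pi/2}J_0^2(M\cos\varphi)\,d\varphi\simeq
\begin{cases}
1-M^2/4, & M\ll1,\\[2pt]
2\ln M/(\pi^2M), & M\gg1.
\end{cases}
\label{eq:ring}
\end{equation}
The strain itself supplies a power $b_0^2/\tau$ to the polymers, so the
viscous share of the total power tends to
${\cal R}/(1+b_0^2/\tau\varepsilon_I)$. For the values typical of the Lumley
scale, $k_f\sim1/\ell_L$ and $b_0^2\sim\varepsilon_I\tau$, this number is of
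order one and does not depend on $\tau$, like the plateau reported in
\cite{B06}. Yet the Lyapunov exponents of the solution are $1/\tau$, $0$ and
$-1/\tau$, because the large gradients of $w$ enter only off the diagonal of
a triangular deformation matrix. Pinning the Lyapunov exponent at $1/\tau$
therefore does not imply $\varepsilon_\nu\sim\nu/\tau^2$.

Finally we turn to the small scale statistics of this solution. As in the
stability theory of linear viscoelastic flows \cite{LPL85}, each mode has a
moving wave vector, here ${\bm k}=(k_1e^{-t/\tau},k_2e^{t/\tau})$. With
$\kappa=b_0k_1e^{-t/\tau}$, its amplitudes obey
$$
d\hat w/dt=i\kappa\hat\beta-\nu k^2\hat w,\qquad
d\hat\beta/dt=i\kappa\hat w-\hat\beta/\tau .
$$
Starting from $\hat w=1$ and $\hat\beta=0$, we have $|\hat w|\le1$ and hence
$|\kappa\hat\beta|\le\kappa_0^2\,te^{-2t/\tau}$ for all $\nu$. The elastic
force is thus integrable in time uniformly in $\nu$, and it acts before
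viscosity does. As $\nu\to0$ with $\nu\tau k^2$ fixed, the amplitude on
arrival at wavenumber $k$ tends to $J_0(\tau\kappa_0)e^{-\nu\tau k^2/2}$. A
mode spends a time $\tau\,dk/k$ in the shell $dk$, so the kinetic energy
spectrum is asymptotically
\begin{equation}
E_K(k)={\cal R}\,\varepsilon_I\,\tau\,k^{-1}e^{-\nu\tau k^2}.
\label{eq:spec}
\end{equation}
This is Batchelor's spectrum \cite{B59} with flux ${\cal R}\varepsilon_I$.
Since $w$ is Gaussian here, its small scale statistics are those of a
Newtonian fluid in the same strain, with $\varepsilon_I$ replaced by
${\cal R}\varepsilon_I$. For this flow, that is the rescaling which
Ref.~\cite{B06} proposed on numerical grounds.

In conclusion, in the uniaxial model the stretching that sustains the
polymers also prevents them from closing the cascade. In general
three-dimensional flows it rules out a robust smooth state below the Lumley
scale. In flows depending on two coordinates it leaves the flux
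(\ref{eq:R}), and in a uniform strain this flux is dissipated by viscosity
at infinite Weissenberg number according to (\ref{eq:bessel}). We have not
proved that the flux is positive in isotropic turbulence, nor derived the
value $0.85$. The law (\ref{eq:law}) remains exact there, but its pressure
term would have to be controlled.

\begin{thebibliography}{99}
\bibitem{BC18} R. Benzi and E. S. C. Ching,
Annu. Rev. Condens. Matter Phys. {\bf 9} (2018) 163.
\bibitem{L73} J. L. Lumley,
J. Polym. Sci. Macromol. Rev. {\bf 7} (1973) 263.
\bibitem{DCBP05} E. De Angelis, C. M. Casciola, R. Benzi and R. Piva,
J. Fluid Mech. {\bf 531} (2005) 1.
\bibitem{B06} S. Berti, A. Bistagnino, G. Boffetta, A. Celani and
S. Musacchio, Europhys. Lett. {\bf 76} (2006) 63; arXiv:nlin/0606043.
\bibitem{BDGP03} R. Benzi, E. De Angelis, R. Govindarajan and I. Procaccia,
Phys. Rev. E {\bf 68} (2003) 016308.
\bibitem{BFL01} E. Balkovsky, A. Fouxon and V. Lebedev,
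Phys. Rev. E {\bf 64} (2001) 056301.
\bibitem{FL03} A. Fouxon and V. Lebedev, Phys. Fluids {\bf 15} (2003) 2060.
\bibitem{VSP14} P. C. Valente, C. B. da Silva and F. T. Pinho,
J. Fluid Mech. {\bf 760} (2014) 39.
\bibitem{RPM23} M. E. Rosti, P. Perlekar and D. Mitra,
Sci. Adv. {\bf 9} (2023) eadd3831.
\bibitem{GR26} P. Garg and M. E. Rosti, arXiv:2608.26479 (2026).
\bibitem{ZBXX21} Y.-B. Zhang, E. Bodenschatz, H. Xu and H.-D. Xi,
Sci. Adv. {\bf 7} (2021) eabd3525.
\bibitem{CSR25} A. Chiarini, R. K. Singh and M. E. Rosti,
arXiv:2507.21510 (2025).
\bibitem{LH91} A. Lifschitz and E. Hameiri,
Phys. Fluids A {\bf 3} (1991) 2644.
\bibitem{FV95} S. Friedlander and M. M. Vishik, Chaos {\bf 5} (1995) 416.
\bibitem{RM26} M. E. Rosti and A. Mazzino, arXiv:2611.11953 (2026).
\bibitem{HO80} M. Heinemann and S. Olbert,
J. Geophys. Res. {\bf 85} (1980) 1311.
\bibitem{DVG14} Y. Dong, A. Verdini and R. Grappin,
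Astrophys. J. {\bf 793} (2014) 118.
\bibitem{BBL17} L. Biferale, M. Buzzicotti and M. Linkmann,
Phys. Fluids {\bf 29} (2017) 111101.
\bibitem{N58} J. Nash, Amer. J. Math. {\bf 80} (1958) 931.
\bibitem{B59} G. K. Batchelor, J. Fluid Mech. {\bf 5} (1959) 113.
\bibitem{LPL85} R. R. Lagnado, N. Phan-Thien and L. G. Leal,
J. Non-Newtonian Fluid Mech. {\bf 18} (1985) 25.
\end{thebibliography}

\end{document}
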